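# Real orbit multiplets for semiclassical Gaussian matrix elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillations of a spectrum weighted by a Gaussian state, such as the current in a resonant tunneling diode (RTD) in tilted fields, are carried by complex saddle orbits. Saraga and Monteiro approximated each of them by one real "minimal orbit". We show that the minimal orbit is the first member of a sequence of real *multiplets*. Using only actions, momenta and monodromy matrices, $n$ real orbits reproduce the complex exponent to order $3n$, in any dimension. A pair has uniform error $O(\hbar)$, like the complex formula, whereas no one-orbit formula can do better than $\hbar^{1/2}$. When the oscillation is exponentially small, $O(\ln 1/\hbar)$ real orbits give it with relative error $O(\hbar)$. We also determine the best convergence rate that any real-orbit method can have. It is set by the Kobayashi distance between the saddle orbit and its complex conjugate. For the RTD at small tilt angle $\theta$, the exponent error of the minimal orbit is generically of exact order $\theta^4$, and that of the pair is $O(\theta^6)$.

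## I. INTRODUCTION

Many experiments measure a density of states in which each level is weighted by its overlap with a Gaussian. Examples are Franck–Condon spectra and the current through the RTD. Semiclassically, each family of trajectories contributes an integral of $e^{iS/\hbar}$ against the Gaussian. Its stationary points are complex trajectories, the saddle orbits (SOs) [1,2].

Complex dynamics is awkward with hard walls, and unavailable when the forces are known only at real points. Several real substitutes have therefore been proposed for the RTD: normal orbits [3], and periodic and closed orbits [4]. Saraga and Monteiro [1] unified these in one formula, obtained by a quadratic expansion about an arbitrary orbit. They then introduced the minimal orbit (MO), which makes the gradient of the exponent as small as possible. Numerically it matched the SO, even in the "ghost" regions where no real periodic orbit exists. No error estimate was given.

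The same question has been studied for wave packets. The real-trajectory formulae of Refs. [5,6] also expand to second order about one orbit per saddle, and Novaes [6] left open how the best orbit should be chosen. Tomsovic and coworkers [7] use a real orbit to start a search, but then integrate complex trajectories. Expansions of higher order about one real orbit are known [8,9], but they need higher derivatives of the dynamics than the monodromy matrix. Initial value representations need a continuum of orbits.

Here we ask how well a given number of real orbits can do, and we answer with matching upper and lower bounds. Several ingredients are borrowed:

- Miller [10] reached complex roots by continuing a fit to real trajectories.
- Continuation of functions of several variables along lines is discussed by Trefethen [11].
- Blaschke products are the standard tool of optimal recovery in one variable [12].
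- Complex geodesics are due to Lempert [13].

To our knowledge the multiplets, their error bounds and the optimal rate are new.

In section II we give conditions under which the SO is unique and dominates the integral. In section III we construct the multiplets and bound their error. In section IV we find the optimal rate, for saddles that need not be close to the real domain. In section V we compare the formulae for a cubic action and for the RTD. Two proofs are given in the appendices.

## II. THEORY: The Gaussian integral and its saddle orbit

### A. Semiclassical Gaussian matrix elements

We start, as in Ref. [1], from the contribution of one family of orbits $z\to z'$. With $w=\sqrt\beta\,(z,z')$, where $\beta$ is the width parameter of the Gaussian, it is a constant multiple of

$$
I=(2\pi\hbar)^{-d/2}\int_W A(w)\,e^{\varphi(w)/\hbar}\,dw,\qquad \varphi(w)=iS(w)-\tfrac12\,w\cdot w. \tag{1}
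$$

For the RTD, $d=2$ and $A=\sqrt{-p_xp_x'/m_{12}}$. We allow any $d$ and $W\subset\mathbb R^d$. The dot product is bilinear, $|\cdot|$ is the Hermitian norm and $\|\cdot\|$ is the operator norm. We write

$$
\xi=\nabla\varphi=i\nabla S-w,\qquad H=-\varphi''=1-iS''. \tag{2}
$$

The **data** of the real orbit $w$ are $S$, $\nabla S$, $S''$ and $A$. In the RTD they are given by the action, the momenta and the monodromy matrix:

$$
\nabla S=\frac{(-p_z,p_z')}{\sqrt\beta},\qquad S''=\frac1{\beta m_{12}}\begin{pmatrix}m_{11}&-1\\-1&m_{22}\end{pmatrix}.
$$

The determinant of Ref. [1] is $\mathcal D=\beta^2m_{12}\det H$.

The saddle orbit and its contribution are

$$
\textbf{SO:}\quad \xi(w_*)=0,\qquad I_{\rm SO}=\frac{A(w_*)}{\sqrt{\det H(w_*)}}\,e^{\Phi/\hbar},\qquad \Phi=\varphi(w_*). \tag{3}
$$

The minimal orbit makes $|\xi|^2=|w|^2+|\nabla S|^2$ stationary over real $w$:

$$
\textbf{MO:}\quad w+S''(w)\nabla S(w)=0. \tag{4}
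$$

### B. Existence and dominance of the saddle orbit

Let $w_0$ be a real orbit and $\rho=|\xi(w_0)|$ its **residual**. This is the phase-space distance of its two ends from the centre of the Gaussian. The case $\rho=0$ is trivial, so we take $\rho>0$. In sections II and III we assume:

**(H)** $S$ and $A$ are holomorphic in the complex ball $|w-w_0|<R$, whose real points lie in $W$, and $S$ is real on $W$. With $A_0=A(w_0)\neq0$, we have throughout the ball

$$
\|S''(w)-S''(w_0)\|\le\tfrac12,\qquad |A(w)-A_0|\le\tfrac12|A_0|.
$$

Moreover $\|S''(w_0)\|\le K$, $\int_W|A|e^{-|w|^2/2}dw\le K|A_0|$, and

$$
q:=4\rho/R\le\tfrac14 .
$$

Implied constants depend only on $d$, $R$ and $K$, and $\hbar\le1$. Nothing is assumed about periodic orbits, so (H) allows their bifurcations and ghost regions.

Let $G$ be $S$ minus its quadratic Taylor polynomial at $w_0$, and put $u=w-w_0$. The Schwarz lemma and two integrations give

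$$
\|G''\|\le\frac{|u|}{2R},\qquad|\nabla G|\le\frac{|u|^2}{4R},\qquad|G|\le\frac{|u|^3}{12R}. \tag{5}
$$

Write $\xi_0=\xi(w_0)$ and $H_0=H(w_0)$. Since $S''(w_0)$ is real and symmetric, $\|H_0^{-1}\|\le1$ and $\mathrm{Re}\,(\bar v\cdot Hv)\ge|v|^2/2$ in the ball. It follows that $\|H^{-1}\|\le2$ and $|\xi(w)-\xi(w')|\ge|w-w'|/2$ there.

The equation $\xi(w)=\eta$ reads

$$
u=H_0^{-1}\,[\,\xi_0-\eta+i\nabla G\,]. \tag{6}
$$

For $|\eta|\le\rho$, eq. (5) shows that the right-hand side is a contraction of $|u|\le4\rho$ into itself. For $\eta=0$ it also preserves $|u|\le2\rho$. Hence the ball contains exactly one SO, and $|w_*-w_0|\le|H_0(w_*-w_0)|\le2\rho$.

Now let $w$ be a point of the ball with $|\xi(w)|\le\rho$. Join it to $w_*$ by the path $w_t$ defined by $\xi(w_t)=t\,\xi(w)$. Then $|\dot w_t|\le2|\xi(w)|$ and $\dot\varphi=t\,\xi(w)\cdot\dot w_t$, so

$$
|w-w_*|\le2|\xi(w)|,\qquad|\varphi(w)-\Phi|\le|\xi(w)|^2. \tag{7}
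$$

A deformation of the contour (appendix A) gives the following quantitative form of complex stationary phase [8,14].

**Result 1.** *Under (H) the ball contains exactly one SO, $|\det H(w_*)|\ge2^{-d}$, and $I=I_{\rm SO}\,[1+O(\hbar)]$.*

The square root in (3) is the product of the principal roots of the eigenvalues. The error is relative, so the result remains informative when $I$ is exponentially small.

## III. THEORY: Semiclassical formulae for multiplets of real orbits

### A. Multiplets

A complex point $w=a+ib$ is the point $s=i$ of the line $a+sb$. Every real $s$ on this line is a real orbit. We can therefore reach $w$ by extrapolating in one variable, whatever the value of $d$.

Fix distinct nodes $s_1,\dots,s_n\in[-1,1]$. For a function $f(s)$, take the polynomial of degree less than $kn$ that matches $f$ and its first $k-1$ derivatives at the nodes. Let $E_kf$ be its value at $s=i$. We define

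$$
\begin{aligned}
\hat S&=E_3\,S(a+sb),&\hat P&=E_2\,\nabla S(a+sb),\\
\hat S''&=E_1\,S''(a+sb),&\hat A&=E_1\,A(a+sb).
\end{aligned} \tag{8}
$$

The required $s$-derivatives are $b\cdot\nabla S$, $b\cdot S''b$ and $S''b$. So (8) involves only the data of the $n$ real orbits $a+s_jb$.

We call these orbits a **multiplet** if

$$
\textbf{Multiplet:}\quad i\hat P=a+ib. \tag{9}
$$

These are $2d$ real equations for the real vectors $a$ and $b$. The contribution of the multiplet is

$$
I_n=\frac{\hat A}{\sqrt{\det(1-i\hat S'')}}\,e^{\Phi_n/\hbar},\qquad\Phi_n=i\hat S-\tfrac12(a+ib)\cdot(a+ib). \tag{10}
$$

### B. Minimal orbits and pairs

For $n=1$ we always take $s_1=0$. Then $\hat P=\nabla S(a)+iS''(a)b$, and (9) becomes

$$
b=\nabla S(a),\qquad a+S''(a)\nabla S(a)=0.
$$

This is the MO condition (4). The point $a+ib$ is the saddle of the quadratic expansion of $\varphi$ about $a$, so $I_1$ is exactly the MO formula of Ref. [1]. Its exponent simplifies to

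$$
\Phi_1=iS(a)-\tfrac12|\xi(a)|^2-\tfrac i2\,a\cdot\nabla S(a). \tag{11}
$$

The next member is the **pair** $a\pm b$. With $\langle f\rangle=\frac12(f(1)+f(-1))$ and $[f]=\frac12(f(1)-f(-1))$, its rules are

$$
\begin{aligned}
E_1f&=\langle f\rangle+i[f],\\
E_2f&=\langle f\rangle-[f']+i\big(2[f]-\langle f'\rangle\big),\\
E_3f&=\langle f\rangle-\tfrac32[f']+\tfrac12\langle f''\rangle+i\big(\tfrac72[f]-\tfrac52\langle f'\rangle+\tfrac12[f'']\big).
\end{aligned} \tag{12}
$$

One checks directly that they are exact for polynomials of degree up to 1, 3 and 5 respectively.

### C. Existence and error

Let $|w-w_0|\le2\rho$ and $\Lambda=R/(2\rho)-1\ge7$. For complex $|s|\le\Lambda$,

$$
|a+sb-w_0|\le2\rho\sqrt{1+\Lambda^2}<R .
$$

With $\Pi(s)=\prod_j(s-s_j)$, Hermite's remainder formula is

$$
f(i)-E_kf=\frac1{2\pi i}\oint_{|s|=\Lambda}\left[\frac{\Pi(i)}{\Pi(s)}\right]^k\frac{f(s)\,ds}{s-i}.
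$$

On the circle, $|\Pi(i)/\Pi(s)|\le[\sqrt2/(\Lambda-1)]^n\le q^n$, because $\Lambda-1\ge3R/(8\rho)$. Therefore

$$
|f(i)-E_kf|\le\tfrac76\,q^{kn}\max_{|s|=\Lambda}|f|. \tag{13}
$$

The rules (8) are exact on the quadratic part of $S$ and on constants. We may thus apply (13) to $G$, $\nabla G$, $G''$ and $A-A_0$. With (5) this gives

$$
\begin{aligned}
|\hat S-S(w)|&\le\tfrac7{72}R^2q^{3n},&|\hat P-\nabla S(w)|&\le\tfrac7{24}Rq^{2n},\\
\|\hat S''-S''(w)\|&\le\tfrac7{12}q^n,&|\hat A-A(w)|&\le\tfrac7{12}|A_0|q^n.
\end{aligned} \tag{14}
$$

To solve (9), iterate the map

$$
w\mapsto w+H_0^{-1}(i\hat P-w)=w_0+H_0^{-1}\big[\xi_0+iE_2\nabla G(a+sb)\big]. \tag{15}
$$

Each step uses $n$ real orbits. By (5) and (14),

$$
|E_2\nabla G|\le\frac{\rho^2}R+\frac7{24}Rq^2=\frac{17\rho^2}{3R}<\rho ,
$$

so the map preserves $|w-w_0|\le2\rho$.

A variation $\delta w=\delta a+i\delta b$ changes $E_2\nabla G$ by $E_2[G''(a+sb)(\delta a+s\,\delta b)]$. The bracket has norm at most $(\rho/R)|\delta w|$ at $s=i$, and at most $(R/4\rho)|\delta w|$ on the circle. By (13), the Lipschitz constant of (15) is at most

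$$
\frac\rho R+\frac76\,q^2\,\frac R{4\rho}=\frac{17\rho}{3R}<\frac12 .
$$

There is thus a unique fixed point $\hat w$ in this ball.

At the fixed point, $|\xi(\hat w)|=|\nabla S(\hat w)-\hat P|\le\frac7{24}Rq^{2n}\le\rho$. Equations (7) and (14) give

$$
|\Phi_n-\Phi|\le\tfrac7{72}R^2q^{3n}+\big(\tfrac7{24}\big)^2R^2q^{4n}\le\tfrac18R^2q^{3n}.
$$

They also give $|\hat w-w_*|\le\frac7{12}Rq^{2n}$. Cauchy's estimate then yields $\|\hat S''-S''(w_*)\|\le\frac23q^n$ and $|\hat A-A(w_*)|\le\frac23|A_0|q^n$. All matrices between $1-i\hat S''$ and $H(w_*)$ have Hermitian part at least $3/4$. Hence the prefactors of (3) and (10) agree up to a factor $1+O(q^n)$. We have proved:

**Result 2.** *Under (H), for every $n$ there is exactly one multiplet with $|a+ib-w_0|\le2\rho$. The iteration (15) converges to it geometrically, using real orbits only. With constants independent of $n$ and of the nodes,*

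$$
|\Phi_n-\Phi|\le\tfrac18R^2q^{3n},\qquad I_n=I_{\rm SO}\,[1+O(q^n)]\,e^{(\Phi_n-\Phi)/\hbar}. \tag{16}
$$

Suppose that the family is invariant under time reversal, $S(z,z')=S(z',z)$, and that $w_0$ has $z=z'$. Uniqueness then forces the SO and all multiplets onto the line $z=z'$. They are time-symmetric, as was observed for the contributing orbits in Ref. [1].

### D. Relative and uniform accuracy

Keep $\rho$ fixed and let $\hbar\to0$, as happens inside a ghost region. Results 1 and 2 give

$$
I_n=I\,[1+O(\hbar)]\qquad\text{for}\quad n\ge\frac{\ln(1/\hbar)}{\ln(1/q)}. \tag{17}
$$

For a bound that is uniform in $\rho$, let $w_0$ be the MO. Put $w_1=w_0+i\nabla S(w_0)$. Then $\varphi(w_1)=\Phi_1+iG(w_1)$ and $\xi(w_1)=i\nabla G(w_1)$, so (7) gives

$$
|\Phi-\Phi_1-iG(w_1)|\le|\nabla G(w_1)|^2. \tag{18}
$$

With (5) this implies $|\Phi-\Phi_1|\le\rho^2/100$. For $n\ge2$, eq. (16) gives $|\Phi_n-\Phi|\le\rho^2/128$. Since $\mathrm{Re}\,\Phi_1=-\rho^2/2$ by (11), all these exponents have real part below $-\rho^2/3$. Hence

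$$
|I_n-I|\le C|A_0|\left(\hbar+q^n+q^{3n}/\hbar\right)e^{-\rho^2/3\hbar}.
$$

Maximizing over $\rho$, we obtain

$$
|I_1-I|\le C|A_0|\,\hbar^{1/2},\qquad|I_n-I|\le C|A_0|\,\hbar\quad(n\ge2). \tag{19}
$$

Two real orbits thus reach the order of accuracy of the semiclassical Green's function from which (1) is derived.

## IV. THEORY: The best possible use of real orbits

### A. The optimal rate

We now drop (H). Let $\Omega\subset\mathbb C^d$ be a bounded convex domain, invariant under complex conjugation. Let $S_0$ be bounded and holomorphic on $\Omega$ and real at real points. Let $w_*\in\Omega$ be any non-real SO of $S_0$ with $\det H(w_*)\ne0$.

Denote by $\mathcal U_\delta$ the set of such actions with $\sup_\Omega|S-S_0|\le\delta$. For small $\delta$, each $S\in\mathcal U_\delta$ has one SO near $w_*$, with exponent $\Phi(S)$.

An **$n$-orbit method** chooses $n$ real points of $\Omega$ in turn. It receives $S$, $\nabla S$ and $S''$ at each, and then returns an estimate of $\Phi(S)$. Each choice may depend on $S_0$ and on the data already received. Knowledge of $S_0$ plays the part of an initial guess. Let $e_n(\delta)$ be the infimum, over all methods, of the worst error on $\mathcal U_\delta$.

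We use Lempert's theorem [13]. In a bounded convex domain, any two points lie in the image of a holomorphic map $f$ of the unit disc $\mathbb D$ that has a holomorphic left inverse $g:\Omega\to\mathbb D$. Apply it to $w_*$ and $\bar w_*$. After an automorphism of $\mathbb D$, their preimages are $ir$ and $-ir$, where

$$
r=\tanh\left[\tfrac12k_\Omega(w_*,\bar w_*)\right]\in(0,1). \tag{20}
$$

Here $k_\Omega$ is the Kobayashi distance, normalized by $k_{\mathbb D}(0,r)=\operatorname{artanh}r$. For a ball of radius $R$ centred at $\mathrm{Re}\,w_*$, one has $r=|\mathrm{Im}\,w_*|/R$.

Replace $f$ by $\frac12\big(f(\lambda)+\overline{f(\bar\lambda)}\big)$, and symmetrize $g$ in the same way. By convexity they still map into $\Omega$ and $\mathbb D$. They are now real at real points, and still satisfy

$$
f(ir)=w_*,\qquad g(w_*)=ir .
$$

**Result 3.** *For every small $\delta>0$ there is $c>0$ such that*

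$$
e_n(\delta)\ge c\,r^{3n}\quad\text{for all }n .
$$

*For every $r'\in(r,1)$ there are $\delta>0$ and $C$ such that*

$$
e_n(\delta)\le C\,r'^{\,3n}\quad\text{for all }n .
$$

The upper bound counts every orbit, including those used to locate the saddle. It is proved in appendix B by placing the orbits along $f$. The lower bound uses $g$.

### B. The lower bound

Run any method on $S_0$, and let $w_1,\dots,w_n$ be the points it chooses. Define

$$
Q(w)=\prod_{j=1}^n\left[\frac{g(w)-g(w_j)}{1-g(w_j)g(w)}\right]^3 .
$$

This function is real at real points, satisfies $|Q|\le1$, and vanishes to third order at every $w_j$. For $0\le t\le\delta$ the action $S_0+tQ$ lies in $\mathcal U_\delta$ and has the same data at these points. The method therefore makes the same choices and returns the same answer.

The argument also covers orbits defined by equations, such as periodic, normal, closed or minimal orbits. The perturbation preserves their defining equations.

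For real $x\in(-1,1)$,

$$
\left|\frac{ir-x}{1-irx}\right|^2=\frac{r^2+x^2}{1+r^2x^2}\ge r^2 .
$$

Each bracket in $Q$ thus has modulus at least $r$ at $w_*$, and by Cauchy's estimate its derivatives near $w_*$ are bounded. Hence

$$
|Q(w_*)|\ge r^{3n},\qquad|\nabla Q(w_*)|\le C\,n\,|Q(w_*)|/r .
$$

Put $\tau=t|Q(w_*)|$. For any $\kappa\le\delta$, every value $\tau\le\kappa r^{3n}$ is attained with $t\le\kappa$. The saddle moves by $O(t|\nabla Q(w_*)|)=O(n\tau/r)$. Since $\varphi$ is stationary there, the exponent changes by $itQ(w_*)+O(n^2\tau^2/r^2)$. Thus

$$
|\Phi(S_0+tQ)-\Phi(S_0)|=\tau\,[1+O(n^2\tau/r^2)]. \tag{21}
$$

The sequence $n^2r^{3n-2}$ is bounded. For a small fixed $\kappa$ and $\tau=\kappa r^{3n}$, the difference (21) is therefore at least $\tau/2$. The common answer is wrong by at least $\tau/4$ for one of the two actions, which proves the lower bound.

### C. Consequences

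Between the two saddles, $Q$ changes by a bounded factor, and $t\|Q''\|=O(n^2\tau/r^2)$. The prefactor of (3) therefore changes by a relative amount $O(n^2\tau/r^2)$. This remains true if $A$ is tied to $S''$ by the Van Vleck formula.

*The order $3n$ cannot be improved.* Take $S_0=\mu\cdot w$ on the ball $|w|<R$, so that $w_*=i\mu$, $\rho=|\mu|$ and $r=\rho/R$. Here $g=\mu\cdot w/(\rho R)$, and the constants in (21) are uniform for small $\rho$. The perturbed actions satisfy (H) on the ball of radius $R/2$. For fixed $n$, every method has worst exponent error at least $c\rho^{3n}$.

*One orbit cannot beat $\hbar^{1/2}$.* In the same example take $n=1$ and $\rho=\lambda\hbar^{1/2}$, with $\lambda$ large and fixed. The change $\tau/\hbar$ in the exponent dominates the change $O(\tau/r^2)$ in the prefactor. By Result 1, the two integrals differ by at least $c|A_0|\hbar^{1/2}$. So the MO is optimal in order among one-orbit formulae, which answers the question of Ref. [6] at that level. The pair is strictly better than all of them.

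*Logarithmically many orbits are necessary.* Fix $r$ and suppose $\kappa r^{3n}\ge\hbar$. Choose $\tau=\hbar$. Since $|e^\zeta-1|\ge3-e$ for $|\zeta|=1$, the two values of $I_{\rm SO}$ differ by more than 25% for small $\hbar$. A relative error tending to zero thus requires

$$
n\ge[1-o(1)]\,\frac{\ln(1/\hbar)}{3\ln(1/r)}. \tag{22}
$$

By appendix B, $1+\epsilon$ times this number suffices, for any $\epsilon>0$ and small enough $\delta$.

## V. COMPARISON BETWEEN THE FORMULAE

### A. A ghost region: the cubic action

Take $d=1$, $W=\mathbb R$, $A=1$ and $S=\mu w+\gamma w^3/3$ with $\gamma>0$. For $\mu>0$ the action has no real stationary point. The SO is

$$
w_*=iy,\qquad y=\frac{\sqrt{1+4\gamma\mu}-1}{2\gamma}.
$$

On the line $w=x+iy$ one finds $\mathrm{Re}\,\varphi=\Phi-\frac12(1+2\gamma y)x^2$. This saddle therefore dominates for every $\mu>0$.

The MO is $w=0$, and gives $\Phi_1=-\mu^2/2$. Since $\partial\Phi/\partial\gamma=y^3/3$,

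$$
\Phi-\Phi_1=\tfrac13\gamma\mu^3+O(\gamma^2\mu^4),
$$

and this difference is positive for all $\mu>0$. The MO underestimates the amplitude by a factor exponential in $1/\hbar$.

The rules (12) are exact for a cubic action. The real pair $w=\pm y$ solves (9) and gives $I_2=I_{\rm SO}$ exactly, across the whole ghost region.

### B. The RTD at small tilt angle

The Hamiltonian, with hard walls at $x=0$ and $x=L$, is

$$
\frac{p_x^2+p_z^2}{2m}-Fx+\frac{B^2}{2m}(x\sin\theta-z\cos\theta)^2 ,
$$

and $\beta=B\cos\theta$. We consider the family making $\ell$ round trips near the axis. We let $E$, $F$ and $B$ range over a compact set of positive values.

At $\theta=0$ the motion separates. Put $X=(\sqrt\beta z,\,p_z/\sqrt\beta)$ and $\omega=B/m$, and let $h=\omega|X|^2/2$ be the transverse energy. The return map rotates $X$ by the angle $\omega T(E-h)$, where

$$
T(E)=\frac{2\ell}F\left[\sqrt{2m(E+FL)}-\sqrt{2mE}\right],\qquad T'(E)<0 .
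$$

If $|\sin\omega T|\ge1/\sqrt2$, we use the variables $(z,z')$. Otherwise we avoid the caustic in the usual way, using $w=(\sqrt\beta z,\,p_z'/\sqrt\beta)$ and the action $S-p_z'z'$. The Gaussian is its own Fourier transform, so the contribution again has the form (1).

All bounces near the axis are transversal. Hence $S$ and $A$ are jointly analytic in $w$, $\theta$ and the parameters. The domain $W$ is bounded and $A^2$ is a Jacobian times bounded momenta, so $A$ is integrable. Finally, $\nabla S(0)$ vanishes at $\theta=0$ and is therefore $O(\theta)$.

By compactness, (H) holds uniformly for $\theta\le\theta_0$, with $\rho=O(\theta)$. This includes the resonances $\omega T\in2\pi\mathbb Z$, where the periodic orbit is degenerate. After shrinking $R$, we may take $w_0$ to be the MO. Result 2 gives $\Phi_n-\Phi=O(\theta^{3n})$.

For the MO we can find the leading error. At $\theta=0$ the action is even in $w$, so $S'''(w_0)=O(\theta)$ and $\nabla G(w_1)=O(\theta^3)$. With $b=\nabla S(w_0)$, eq. (18) gives

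$$
\mathrm{Im}\,(\Phi-\Phi_1)=S_4(b)+O(\theta^5),
$$

where $S_4$ is the quartic Taylor term of $S$ at $w=0$, $\theta=0$.

The untilted return map is the time-one flow of $Th-T'h^2/2+\dots$. First-order perturbation theory gives $S_4(b)=T'h^2/2$, where $h$ is the energy of the linearized orbit with boundary data $b$. By (4), this orbit has

$$
2|X|^2=|b|^2+|S''b|^2=\rho^2+O(\theta^3),
$$

so $h=\omega\rho^2/4+O(\theta^3)$. The result is

$$
\mathrm{Im}\,(\Phi-\Phi_1)=\tfrac1{32}\,T'(E)\,\omega^2\rho^4+O(\theta^5),\qquad\Phi-\Phi_2=O(\theta^6). \tag{23}
$$

It remains to check that $\rho$ is really of order $\theta$. To first order, $\ddot z=-\omega^2(z-\theta x(t))$. The orbit starting at $X=0$ therefore returns at a distance

$$
D=\sqrt B\,\omega\,\theta\left|\int_0^Tx(t)e^{i\omega t}dt\right|+O(\theta^2).
$$

The linear part of the untilted map is a rotation, so $D\le\sqrt2\,\rho+O(\theta^2)$. The integral is an entire function of $\omega$, nonzero at $\omega=0$, and so vanishes only at isolated values of $B$.

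Away from those values, the damping exponent is of order $\theta^2$ and the MO error is of exact order $\theta^4$. This accounts for the success of the MO at small tilt. It also shows that the MO formula has a phase error of order $\theta^4/\hbar$, which the pair reduces to $O(\theta^6/\hbar+\theta^2)$.

### C. Summary of the formulae

Under (H), with $w_0$ the MO:

| Formula | Orbits | Error in exponent | Uniform error in $I/A_0$ | Relative error $O(\hbar)$ at fixed $\rho$ |
|---|---|---|---|---|
| SO [1,2] | 1 complex | 0 | $O(\hbar)$ | yes |
| MO [1] | 1 real | $O(\rho^3)$ | $O(\hbar^{1/2})$ | not in general |
| Pair | 2 real | $O(\rho^6)$ | $O(\hbar)$ | not in general |
| Multiplet, $n\ge2$ | $n$ real | $\le R^2q^{3n}/8$ | $O(\hbar)$ | for $n\ge\ln(1/\hbar)/\ln(1/q)$ |

## VI. CONCLUSION

The minimal orbit formula is the first of a convergent sequence of real-orbit formulae. Each added orbit gains three orders in the exponent, and no method based on actions, momenta and monodromy matrices can gain more. For any nondegenerate saddle in a convex domain of analyticity, the optimal gain per orbit is the factor $r^3$, with $r$ given by (20).

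The results have the following limits:

- They concern the semiclassical integral (1), which we take as given.
- We have not checked (H) at the tilt angles of the experiments, and we report no numerical tests.
- The near-divergence found at $\theta=20^\circ$ in Ref. [1] comes from a nearly vanishing $\mathcal D$ close to a cusp. Result 1 excludes a vanishing $\det H$ under (H), but we do not treat that case.
- Result 3 recovers a distant saddle without deciding whether it contributes.
- The data are assumed exact. The weights (12) of the pair are of order one, but extrapolation with large $n$ amplifies rounding errors.

## APPENDIX A: DEFORMATION OF THE CONTOUR

Write $w_*=a_*+ib_*$. From section II B, $|b_*|\le2\rho$. Since $S''(w_0)$ is real and symmetric, we also have $|S''(w_0)b_*|\le|H_0(w_*-w_0)|\le2\rho$. Equation (7) at $w_0$ gives $\mathrm{Re}\,\Phi\ge-\frac32\rho^2\ge-\frac32(R/16)^2$.

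For real $x$ put $t=|x-w_0|$. Choose a smooth $\chi(x)\in[0,1]$, equal to 1 for $t\le3R/4$ and to 0 for $t\ge7R/8$. The deformation $x\mapsto x+i\chi(x)b_*$ moves points only within the ball. By Stokes' theorem it leaves $I$ unchanged. There are three regions.

**Outer region, $t\ge7R/8$.** Here the contour is real and $|x|\ge13R/16$. By (H), the contribution is at most $C|A_0|\hbar^{-d/2}\exp[-84(R/16)^2/\hbar]$.

**Transition region, $3R/4\le t\le7R/8$.** With $y=\chi b_*$,

$$
\mathrm{Im}\,S(x+iy)=y\cdot\nabla S(w_0)+y\cdot S''(w_0)(x-w_0)+\mathrm{Im}\,G(x+iy).
$$

Since $G(x)$ is real, $|\mathrm{Im}\,G|\le|y|R/4$. Hence

$$
\mathrm{Re}\,\varphi\le4\rho^2+2\rho t+\tfrac12\rho R-\tfrac12(t-\rho)^2 .
$$

The right-hand side increases with $\rho$ and decreases with $t$. It is therefore below $-24(R/16)^2$. This region and the outer one are exponentially small relative to $e^{\Phi/\hbar}$.

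**Inner region, $t\le3R/4$.** The contour is $x+ib_*$ and passes through $w_*$. The Hessian of $\mathrm{Re}\,\varphi$ in $x$ is $-\mathrm{Re}\,H\le-\frac12$. Thus

$$
\mathrm{Re}\,\varphi\le\mathrm{Re}\,\Phi-\tfrac14|x-a_*|^2,\qquad|\xi|\ge\tfrac12|x-a_*| .
$$

Cauchy's estimates bound all derivatives of $\varphi$ and $A/A_0$ in terms of $d$, $R$ and $K$. These are the hypotheses of the uniform stationary phase expansion for a complex phase with one nondegenerate critical point (Ref. [14], Theorem 7.7.5). Its leading term is $I_{\rm SO}$, with relative error $O(\hbar)$ because $|A(w_*)|\ge|A_0|/2$. This proves Result 1.

## APPENDIX B: A METHOD ATTAINING THE OPTIMAL RATE

The method places real orbits on an analytic disc. After each orbit it bends the disc towards the saddle, keeping the earlier orbits on it.

**The initial disc.** Choose $r<r_1<r'$, and set $\zeta=ir_1$ and $F_0(\lambda)=f(r\lambda/r_1)$. Then $F_0$ is holomorphic near $\overline{\mathbb D}$ and $F_0(\zeta)=w_*$. Choose $\varepsilon>0$ so that the $2\varepsilon$-neighbourhood of $F_0(\overline{\mathbb D})$ lies in $\Omega$. On the $\varepsilon$-neighbourhood, $\varphi$, $\xi$ and $H$ are bounded uniformly for $S\in\mathcal U_1$.

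**Extrapolation.** Choose distinct real $\lambda_j$ so small that every factor of

$$
B_k(\lambda)=\prod_{j\le k}\frac{\lambda-\lambda_j}{1-\lambda_j\lambda}
$$

has modulus at most $r'$ at $\zeta$. With $\pi_k=|B_k(\zeta)|$ we have $r_1\pi_k\le\pi_{k+1}\le r'\pi_k$.

For $\psi$ holomorphic near $\overline{\mathbb D}$, define

$$
E_\nu^{(k)}\psi=-\sum_{j\le k}\operatorname*{Res}_{\lambda=\lambda_j}\left[\frac{B_k(\zeta)}{B_k(\lambda)}\right]^\nu\frac{\psi(\lambda)}{\lambda-\zeta}.
$$

This involves only the derivatives of $\psi$ of order less than $\nu$ at the nodes. Since $|B_k|=1$ on the unit circle, the residue theorem gives

$$
|\psi(\zeta)-E^{(k)}_\nu\psi|\le\frac{\pi_k^\nu}{1-r_1}\max_{\overline{\mathbb D}}|\psi|. \tag{B1}
$$

**The contraction.** Let $H_*$ be the matrix $H$ of $S_0$ at $w_*$, and put $N(p)=p+H_*^{-1}\xi(p)$. On a small closed ball $V$ about $w_*$, and for small $\delta$, we have $\|N'\|\le r_1^2/2$ and $N(V)\subset V$. The fixed point $w_S$ of $N$ is the SO of $S$, and $|w_S-w_*|=O(\delta)$.

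**One step.** At stage $k$ we hold a disc $F_k$, real on the real axis, and the data of the real orbits $F_k(\lambda_j)$ for $j\le k$. Put $p_k=F_k(\zeta)$ and

$$
p_{k+1}=p_k+H_*^{-1}E_2^{(k)}(\xi\circ F_k),\qquad v=\frac{p_{k+1}-p_k}{B_k(\zeta)},
$$

$$
F_{k+1}(\lambda)=F_k(\lambda)+B_k(\lambda)\left(\mathrm{Re}\,v+\frac\lambda{r_1}\,\mathrm{Im}\,v\right).
$$

The new disc is real on the real axis, contains the old orbits at the same nodes, and satisfies $F_{k+1}(\zeta)=p_{k+1}$. We then compute the single new orbit $F_{k+1}(\lambda_{k+1})$.

**Convergence.** Suppose that $F_k$ is within $\varepsilon$ of $F_0$ on $\overline{\mathbb D}$ and that $p_k\in V$. By (B1), with $C_1$ independent of $k$ and $\delta$,

$$
|p_{k+1}-w_S|\le\tfrac12r_1^2\,|p_k-w_S|+C_1\pi_k^2 .
$$

Set $M=2C_1/r_1^2$. If $|p_k-w_S|\le M\pi_k^2$, then

$$
|p_{k+1}-w_S|\le Mr_1^2\pi_k^2\le M\pi_{k+1}^2,\qquad\max_{\overline{\mathbb D}}|F_{k+1}-F_k|\le\frac{2|v|}{r_1}\le\frac{4M\pi_k}{r_1}.
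$$

Choose $k_0$ so large that $\sum_{k\ge k_0}4M\pi_k/r_1\le\varepsilon$ and that $2M\pi_{k_0}^2$ is less than the radius of $V$. Then choose $\delta$ so small that $|w_S-w_*|\le M\pi_{k_0}^2$. Start at stage $k_0$ with $F_{k_0}=F_0$. By induction, all the suppositions hold for every $k\ge k_0$.

**The estimate.** After $n\ge k_0$ orbits, return $E_3^{(n)}(\varphi\circ F_n)$. By the chain rule this needs only the data of those orbits. By (B1) it differs from $\varphi(p_n)$ by $O(\pi_n^3)$. By stationarity,

$$
\varphi(p_n)-\Phi(S)=O(|p_n-w_S|^2)=O(\pi_n^4).
$$

The total error is $O(r'^{\,3n})$. For $n<k_0$, return $\Phi(S_0)$ and enlarge $C$. This completes the proof of Result 3.

If $A$ is bounded and holomorphic on $\Omega$, then $E_1^{(n)}$ applied to $A\circ F_n$ and $H\circ F_n$ gives the prefactor with error $O(r'^{\,n})$, up to the choice of branch of the square root.

## REFERENCES

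[1] D. S. Saraga and T. S. Monteiro, *Semiclassical Gaussian matrix elements for chaotic quantum wells*, arXiv:chao-dyn/9911009.

[2] D. S. Saraga and T. S. Monteiro, arXiv:chao-dyn/9806012.

[3] E. B. Bogomolny and D. C. Rouben, arXiv:cond-mat/9801171.

[4] E. E. Narimanov, A. D. Stone and G. S. Boebinger, arXiv:cond-mat/9707073; E. E. Narimanov and A. D. Stone, arXiv:cond-mat/9808161.

[5] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975); M. A. M. de Aguiar, M. Baranger, L. Jaubert, F. Parisio and A. D. Ribeiro, arXiv:quant-ph/0411117.

[6] M. Novaes, arXiv:quant-ph/0507124.

[7] H. Pal, M. Vyas and S. Tomsovic, arXiv:1510.08051; H. Wang and S. Tomsovic, arXiv:2107.08799; S. Tomsovic, arXiv:2604.12976.

[8] A. Melin and J. Sjöstrand, Lecture Notes in Math. **459**, 120 (1975).

[9] G. A. Hagedorn and A. Joye, Commun. Math. Phys. **207**, 439 (1999).

[10] W. H. Miller, Chem. Phys. Lett. **7**, 431 (1970).

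[11] L. N. Trefethen, *Numerical analytic continuation*, Japan J. Indust. Appl. Math. **40**, 1587 (2023).

[12] K. Yu. Osipenko, Math. Notes **12**, 712 (1972); S. D. Fisher and C. A. Micchelli, Math. Ann. **273**, 131 (1985).

[13] L. Lempert, Bull. Soc. Math. France **109**, 427 (1981). For general bounded convex domains see H. Royden, P.-M. Wong and S. G. Krantz, arXiv:1105.6109, and M. Jarnicki and P. Pflug, *Invariant Distances and Metrics in Complex Analysis* (de Gruyter).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer).
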